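\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\QQ}{\overline{\mathbf Q}}
\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title{Hodge loci and conjugate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Saito and Schnell proved that an irreducible component of a Hodge locus is defined over an algebraically closed field $k$ as soon as it passes through a $k$-rational point. They did so both in the base variety and in the Hodge bundle. We give short proofs of the two theorems by conjugating a curve through the rational point. Apart from the algebraicity of Hodge loci and the theorem of the fixed part over a curve, only elementary facts are needed. For the locus in the Hodge bundle, the argument applies to connected components as well.
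\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Fix an algebraically closed subfield $k\subset\C$ whose transcendence degree is finite, a smooth complex variety $X$ defined over $k$, and a torsion-free polarizable variation of $\Z$-Hodge structure $\HH$ of weight $0$ on $X$. Write $p:V\to X$ for the associated flat vector bundle, with the algebraic structure for which its connection $\nabla$ is regular \cite{De1}. The integral vectors of type $(0,0)$ form a subset $\Hdg_V(\HH)\subset V$. Cattani, Deligne, and Kaplan \cite{CDK} showed that its connected components are algebraic and finite over $X$. Our aim is to give simple proofs of the two main theorems of Saito and Schnell \cite{SS}, which we state in a slightly stronger form.
\ms\nin
{\bf Theorem~1.} {\it Let $Y$ be an irreducible component of $\Hdg_V(\HH)$. If the closed subvariety $Z:=p(Y)\subset X$ passes through a $k$-rational point $z_0$, then it is defined over $k$.}
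\ms
No relation between $\HH$ and $k$ is assumed here. The Hodge locus $\Hdg_X(\HH)\subset X$ is a countable union of subvarieties $p(Y)$, whether or not one discards the classes that are everywhere of type $(0,0)$. Each of its irreducible components is therefore one of the $p(Y)$, and Theorem~1 contains \cite[Theorem~1]{SS}.
\ms\nin
{\bf Theorem~2.} {\it Suppose that $(V,\nabla)$ is defined over $k$. If a connected component $T$ of $\Hdg_V(\HH)$ passes through a $k$-rational point $y_0$ of $V$, then $T$ and all its irreducible components are defined over $k$ as closed subvarieties of $V$.}
\ms
This contains \cite[Theorem~2]{SS}, which concerns the irreducible components through $y_0$. The case of connected components was left open there. Its analogue for $\Hdg_X(\HH)$ is false, see Remark~2.3.
\sk
We know of two earlier proofs. Saito and Schnell, following Saito's work on normal functions \cite{Sa}, spread out a finite cover of $Z$ into a family whose members share a rational point. They extend the Hodge class to the nearby members and apply the theorem of the fixed part. As the members are not compact, the extension requires control at infinity. This is obtained from a resolution of singularities with relative normal crossing boundary, or else from generic base change or Whitney stratifications. Their second theorem is deduced from the first by means of a further desingularization, the invariance of the algebraic fundamental group under base change, a second spread, Zariski's main theorem, and an induction on the rank.
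\sk
Kreutz \cite[Section~1.3]{Kr} reproved the first theorem for $k=\QQ$, and extended it to weakly special subvarieties, which we do not consider. He compares the $\ell$-adic monodromy groups of conjugate subvarieties. This uses the comparison and base change theorems for algebraic fundamental groups, Andr\'e's normality theorem \cite{An}, and the description of weakly special subvarieties by period maps \cite{KO}.
\sk
From \cite{Sa} and \cite{SS} we keep the idea of moving a subvariety around a fixed rational point and then using the theorem of the fixed part. The simplification is to move only a {\it curve}, by an automorphism of $\C$ which displaces finitely many given numbers very little. An affine curve is a branched cover of the line, and control at infinity then just means that its finitely many branch points stay in a disc. This replaces all the other tools listed above.
\sk
Our proof of Theorem~2 is independent of Theorem~1. It conjugates a horizontal section, as in Deligne's Principle~B \cite{De2} and in \cite[Lemma~1.4]{Vo}. For geometric variations and $k=\QQ$, Charles and Schnell \cite{CS} had already remarked that such a criterion follows from the rationality of the Gauss--Manin connection.
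\sk
Section~1 states the results we quote and proves two lemmas on conjugation. The theorems are proved in Section~2.
\sk\nin
{\bf Conventions.} Varieties are reduced, and are identified with their sets of complex points. Topological terms refer to the classical topology unless we say otherwise.
\sk
The group $G:={\rm Aut}(\C/k)$ acts on every variety defined over $k$ by Zariski homeomorphisms, and on polynomials through their coefficients. If $C\subset\C^n$ has equations $f_j$, then $\sigma C$ has equations $\sigma f_j$. We say that an assertion holds {\it for $\sigma$ near $1$} if there are a finite tuple $a\in\C^N$ and $\varepsilon>0$ such that it holds for every $\sigma\in G$ with $|\sigma a-a|<\varepsilon$. Finitely many such assertions hold simultaneously for $\sigma$ near $1$.

\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bs\nin
We first list what is quoted, and then study automorphisms near $1$.}
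\ms\nin
{\bf 1.1.~Two results from Hodge theory.}
Let $L\subset V$ be the set of integral vectors. Over a small ball $\Delta\subset X$, a basis of the local system $\HH_{\Z}$ gives
$$V|_{\Delta}=\Delta\times\C^r,\qquad L|_{\Delta}=\Delta\times\Z^r.
\leqno(1.1.1)$$
So $L\to X$ is a covering space. For a continuous map $f:M\to X$, the sections of $f^*\HH_{\Z}$ are the continuous lifts $M\to L$ of $f$. The set $\Hdg_V(\HH)=L\cap F^0V$ is a closed analytic subset of $V$; in particular its connected components are open in it.
\sk\nin
(A) {\it Algebraicity} \cite[Theorem~1.1]{CDK}. Every connected component of $\Hdg_V(\HH)$ is a closed algebraic subvariety of $V$, finite over $X$.
\sk\nin
(F) {\it Fixed part} \cite[Theorem~7.22, Corollary~7.23]{Sch}. Let $f:C\to X$ be a morphism from an irreducible algebraic curve, and $\eta:C\to L$ a continuous lift. If $\eta(C)$ meets $\Hdg_V(\HH)$, then it is contained in $\Hdg_V(\HH)$.
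\sk
In (A) the inclusion into $V$ is algebraic because $\nabla$ is regular. Note that (A) is already needed to formulate the theorems. The reference for (F) treats smooth $C$, and the general case follows by pulling back to the normalization.
\ms\nin
{\bf 1.2.~Two elementary facts.}
\sk\nin
(a) Two distinct points of an irreducible variety lie on an irreducible closed curve in it \cite[\S6, Lemma]{Mu}.
\sk\nin
(b) Let $W$ be a closed subvariety of a variety defined over $k$. If $\sigma W\subset W$ for all $\sigma\in G$, then $W$ and its irreducible components are defined over $k$.
\sk
For (b) we may assume $W\subset\C^n$. The polynomials of degree $\les d$ vanishing on $W$ form a $G$-stable vector space. Its reduced echelon basis with respect to the monomials is unique, hence fixed by $G$, hence has coefficients in $k$. The assertion on components holds because $k$ is algebraically closed.
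\ms
The next lemma rests on the classical fact that generic points are dense, which is used in a similar way in \cite{Ch}; compare also \cite[Proposition~3.2]{SS}.
\ms\nin
{\bf Lemma~1.3.} {\it Let $Z\subset\C^m$ be a closed subvariety and $z\in\C^m$. If $\sigma z\in Z$ for $\sigma$ near $1$, then $\sigma z\in Z$ for all $\sigma\in G$.}
\ms\nin
{\it Proof.} Take $a\in\C^N$ and $\varepsilon$ as in the conventions. After lengthening $a$, we have $z=\pi(a)$ for a coordinate projection $\pi:\C^N\to\C^m$. Let $S\subset\C^N$ be the common zero set of the polynomials over $k$ that vanish at $a$. It contains the orbit $Ga$, and is irreducible because $k$ is algebraically closed. Thus its proper closed subvarieties are nowhere dense.
\sk
Suppose $b\in S$ is not a zero of any polynomial $f$ over $k$ with $f(a)\ne0$. Then $a\mapsto b$ defines a $k$-isomorphism $k(a)\to k(b)$. It extends to an automorphism of $\C$ by a choice of transcendence bases, so $b\in Ga$. As $k$ is countable, there are only countably many such $f$, and Baire's theorem shows that $Ga$ is dense in $S$. The hypothesis now implies that the closed subvariety $S\cap\pi^{-1}(Z)$ contains a neighborhood of $a$ in $S$. It is therefore equal to $S$, and contains $Ga$.\qed
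\ms\nin
{\bf Lemma~1.4.} {\it Let $C\subset\C^n$ be an irreducible closed curve on which the last coordinate $t:=x_n$ is a finite morphism. Let $U\subset\C^n$ be an open neighborhood of $C$, and fix a sufficiently large $R>0$. Then, for $\sigma$ near $1$, the set
$$K_{\sigma}:=\sigma C\cap\{|t|\les R\}$$
is a strong deformation retract of $\sigma C$ and is contained in $U$.}
\ms\nin
{\it Proof.} The morphism $t:C\to\C$ is \'etale over the complement of a finite set $B$. Take $R$ with $B\subset\{|t|<R\}$. The conjugate morphism $t:\sigma C\to\C$ is finite, and \'etale over the complement of $\sigma B$. For $\sigma$ near $1$ we still have $\sigma B\subset\{|t|<R\}$, so $\sigma C$ is a covering space over $\{|t|\ges R\}$. Lifting the radial deformation of this region onto its boundary circle, we retract $\sigma C$ onto $K_{\sigma}$.
\sk
Choose equations $f_1,\dots,f_s$ for $C$. Since $t$ is finite, we can include among them, for each $i<n$, a polynomial in $\C[t][x_i]$ that is monic in $x_i$. For $\sigma$ near $1$ the coefficients of the $\sigma f_j$ are uniformly bounded. The monic equations then confine all the $K_{\sigma}$ to one compact polydisc $D$. The function $\sum_j|f_j|$ is positive on the compact set $D\setminus U$, and so is $\sum_j|\sigma f_j|$ for $\sigma$ near $1$. Hence $K_{\sigma}\subset U$.\qed

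\bs\bs
\vbox{\centerline{\bf 2. Proofs of the theorems}
\bs\nin
Both proofs consist in applying (F) to the conjugate of a curve.}
\ms\nin
{\bf 2.1.~Proof of Theorem~1.}
It is enough to treat an affine neighborhood of $z_0$ defined over $k$, since $Z$ is then recovered as a Zariski closure. So we may assume that $X$ is a closed subvariety of $\C^m$ defined over $k$, and that $z_0=0$. We may also assume $\dim Y>0$, as otherwise $Z=\{0\}$.
\sk
Choose $y_0\in Y$ over $0$. Let $y\in Y\setminus\{y_0\}$ be a point lying on no other irreducible component of $\Hdg_V(\HH)$, and put $z:=p(y)$. We will show that
$$\sigma z\in Z\quad\hbox{for $\sigma$ near $1$.}
\leqno(2.1.1)$$
This suffices. Indeed, Lemma~1.3 then gives $\sigma z\in Z$ for all $\sigma\in G$. The points $z$ in question are Zariski dense in $Z$ by (A), so $\sigma Z\subset Z$, and (1.2)(b) applies.
\sk
By (1.2)(a) there is an irreducible closed curve in $Y$ through $y_0$ and $y$. It is affine, being finite over $X$. Complete the coordinates $x_1,\dots,x_m$ of $X$ to generators $x_1,\dots,x_n$ of the coordinate ring of the curve. By Noether normalization we can take $t:=x_n$ to be a finite morphism, and by subtracting constants we make all the $x_i$ vanish at $y_0$. This identifies the curve with a closed curve
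$$C\subset\widetilde X:=X\times\C^{n-m}\subset\C^n.$$
The point $y_0$ becomes the origin, and $y$ becomes a point $c$. The original inclusion of the curve in $Y$ becomes a continuous lift $\eta:C\to L$ of the projection $q:\widetilde X\to X$ over $C$, with
$$\eta(0)=y_0,\qquad\eta(c)=y.$$
A section of a sheaf over a closed subset of a metrizable space extends to a neighborhood \cite[II, Th\'eor\`eme~3.3.1]{Go}. So $\eta$ extends to a continuous lift $\eta:U\cap\widetilde X\to L$ of $q$, where $U\subset\C^n$ is an open neighborhood of $C$.
\sk
Apply Lemma~1.4 with $R>|t(c)|$, and let $\sigma$ be near $1$. Since $\widetilde X$ is defined over $k$, it contains the irreducible curve $\sigma C$. Moreover $\sigma0=0$, and $\sigma c$ is close to $c$. Therefore
$$0,\ \sigma c\ \in\ K_{\sigma}\ \subset\ U\cap\widetilde X.$$
As $\sigma C$ deformation retracts onto $K_{\sigma}$, the restriction $\eta|_{K_{\sigma}}$ extends to a continuous lift $\sigma C\to L$ of $q|_{\sigma C}$. This lift takes the value $y_0\in\Hdg_V(\HH)$ at $0$. By (F) all its values lie in $\Hdg_V(\HH)$, and in particular
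$$\eta(\sigma c)\in\Hdg_V(\HH).$$
Now $\Hdg_V(\HH)$ coincides with $Y$ in a neighborhood of $y=\eta(c)$. Since $\eta$ is continuous, we get $\eta(\sigma c)\in Y$ for $\sigma$ near $1$. Hence $\sigma z=q(\sigma c)=p(\eta(\sigma c))\in Z$, which is (2.1.1).\qed
\ms\nin
{\bf 2.2.~Proof of Theorem~2.}
Fix any $\sigma\in G$. We claim that, for an irreducible closed curve $C\subset T$,
$$\sigma C\cap T\ne\emptyset\ \Longrightarrow\ \sigma C\subset T.
\leqno(2.2.1)$$
\sk
Given a local frame of $V$, let $v$ be the vector of fiber coordinates and $\omega$ the connection matrix. Call a curve in $V$ {\it horizontal} if the vector-valued $1$-form $dv+\omega v$ restricts to zero on its smooth part. The condition is independent of the frame. In the frame (1.1.1) we have $\omega=0$, and the condition says that $v$ is locally constant on the curve (at the singular points too, by continuity). Thus $C$ is horizontal, because $C\subset L$.
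\sk
By hypothesis we can also use Zariski-local frames in which $dv+\omega v$ is defined over $k$. It follows that $\sigma C$ is horizontal as well. Returning to (1.1.1), we see that $\sigma C\cap L$ is open and closed in the connected space $\sigma C$. So if $\sigma C$ meets $T$, then $\sigma C\subset L$. Applying (F) to this inclusion gives $\sigma C\subset\Hdg_V(\HH)$, and $\sigma C\subset T$ by connectedness. This proves (2.2.1).
\sk
By (A) and (1.2)(a), any point $y\ne y_0$ of $T$ is joined to $y_0$ by a finite chain of irreducible closed curves in $T$. Starting from $\sigma y_0=y_0$ and applying (2.2.1) to each curve in turn, we obtain $\sigma y\in T$. Hence $\sigma T\subset T$ for all $\sigma\in G$, and (1.2)(b) gives the theorem.\qed
\ms\nin
{\bf Remark~2.3.} Theorem~1 has no analogue for connected components of $\Hdg_X(\HH)$, where we now discard the classes that are everywhere of type $(0,0)$. Take $k=\QQ$, and let $E_{\lambda}$ be the Legendre family of elliptic curves over $M:=\C\setminus\{0,1\}$. Choose $a\in M$ algebraic and $b\in M$ transcendental. On $X:=M\times M$ consider the variation with fibers
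$$\HH_{(\lambda,\mu)}=\Hom\bigl(H^1(E_a),H^1(E_{\lambda})\bigr)\oplus\Hom\bigl(H^1(E_b),H^1(E_{\mu})\bigr).$$
Let $I_a$ and $I_b$ be the countable sets of parameters of the curves isogenous to $E_a$ and $E_b$ respectively. Then
$$\Hdg_X(\HH)=(I_a\times M)\cup(M\times I_b).$$
This set is path-connected and contains the $k$-rational point $(a,a)$. It is not stable under $G$, because its component $M\times\{b\}$ has uncountably many conjugates.

\end{document}
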